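\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\hH}{\mathbf{H}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[Stable self-shrinkers with large mean curvature]{Stable self-shrinkers with large mean curvature are round in every codimension}
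\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among closed hypersurfaces, the round sphere has the least entropy. Behind this inequality is the fact that spheres and hyperplanes are the only stable self-shrinking hypersurfaces, and that classification fails in higher codimension. We show that it survives, in all dimensions and codimensions, under a condition on the length of the mean curvature vector alone. A stable $n$-dimensional self-shrinker is a round sphere if $|\hH|^2\geq n/3$, or if $|\hH|^2$ is positive and varies by a factor of at most $3/2$. More generally, under either condition the index is at least the codimension minus one, even when a small singular set is present. For closed self-shrinkers of bounded entropy, the pointwise conditions can be replaced by an integral one.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

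Fix $n\geq 2$ and $N>n$, and give $\Real^N$ the weight
\begin{equation}
\Phi(\xX)=(4\pi)^{-\frac n2}e^{-\frac{|\xX|^2}{4}}.
\end{equation}
The \emph{Gaussian area} and the \emph{entropy} of an $n$-dimensional submanifold $\Sigma\subset\Real^N$ are
\begin{equation}
\FF[\Sigma]=\int_\Sigma\Phi\,d\mathcal H^n
\quad\mbox{and}\quad
\lambda[\Sigma]=\sup_{\yY\in\Real^N,\ \rho>0}\FF[\rho\Sigma+\yY].
\end{equation}
By a \emph{self-shrinker} we mean a smooth, connected, properly embedded submanifold without boundary that is critical for $\FF$. Equivalently, its mean curvature vector satisfies
\begin{equation}\label{ShrinkerEqn}
\hH+\frac{\xX^\perp}{2}=0.
\end{equation}
Self-shrinkers model the singularities of mean curvature flow \cite{Huisken}. One is \emph{$\FF$-stable} if each compactly supported variation, once corrected by a suitable translation and dilation, has non-negative second variation. Let $\mathbb S^n$ denote any sphere of radius $\sqrt{2n}$, centered at the origin, in an $(n+1)$-dimensional linear subspace. It is $\FF$-stable and has $|\hH|^2=n/2$.

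Our main result singles out $\mathbb S^n$ among stable self-shrinkers by the length of $\hH$.

\begin{thm}\label{MainThm}
Let $\Sigma^n\subset\Real^N$ be an $\FF$-stable self-shrinker. Suppose that either
\begin{enumerate}
\item\label{LargeCond} $|\hH|^2\geq \frac n3$ at every point; or
\item\label{PinchCond} $0<\sup_\Sigma|\hH|^2\leq\frac32\inf_\Sigma|\hH|^2$.
\end{enumerate}
Then $\Sigma=\mathbb S^n$.
\end{thm}

Nothing is assumed about the codimension, the topology, the direction of $\hH$ or the rest of the second fundamental form, and $\Sigma$ need not be compact. In particular, an $\FF$-stable self-shrinker on which $|\hH|$ is a positive constant is round. Some hypothesis is needed: Braxton-Lee-Zhu \cite{BLZ} have shown that there is an $\FF$-stable self-shrinking M\"obius band in $\Real^4$.

For hypersurfaces the picture is complete. Colding-Minicozzi \cite{CM} proved that spheres and hyperplanes are the only $\FF$-stable self-shrinkers. Colding-Ilmanen-Minicozzi-White \cite{CIMW} then showed that $\mathbb S^n$ has the least entropy among closed self-shrinkers. Bernstein-Wang \cite{BW} extended this to all closed hypersurfaces with $n\leq6$, by producing a minimizer and showing that it is stable. Zhu \cite{Zhu} removed the restriction on $n$ by classifying singular stable self-shrinkers. These classifications begin by showing that the scalar mean curvature has a sign, a step with no analogue for a vector-valued $\hH$.

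In higher codimension, the second variation was studied by Andrews-Li-Wei \cite{ALW}, Arezzo-Sun \cite{AS} and Lee-Lue \cite{LL}. Andrews-Li-Wei characterized the sphere among closed stable self-shrinkers whose principal normal $\hH/|\hH|$ is parallel. By work of Smoczyk \cite{Smoczyk}, closed self-shrinkers with this property are minimal submanifolds of the sphere of radius $\sqrt{2n}$. They have $|\hH|^2=n/2$, so Theorem \ref{MainThm} replaces that differential equation by an inequality. Colding-Minicozzi \cite{CMComplexity} bounded the codimension of a self-shrinker in terms of its entropy and asked which self-shrinkers have the least entropy. For closed surfaces, this question has been addressed for projective planes by Bernstein \cite{Bernstein} and for two-spheres by S.~Wang \cite{Wang}.

We prove Theorem \ref{MainThm} by showing that $\Sigma$ must be a hypersurface. Suppose that $\Sigma$ spans $\Real^N$. Multiplying $\hH$ by affine functions gives an $N$-dimensional space of variations orthogonal to the dilation. Variations of this kind already appear in \cite{CM}, for cylinders, and in \cite{ALW}, for minimal submanifolds of spheres. Under either hypothesis they all decrease $\FF$ at a definite rate; see Lemma \ref{RayleighLem}. This is not yet a contradiction, because there are also $N$ translations, and on $\mathbb S^n$ the two spaces coincide. The new ingredient is a counting argument, Lemma \ref{CountLem}. Our variations all point along $\hH$, whereas the translations are spread evenly over the normal space. Hence, in codimension at least two, the translations cannot compensate for all of them. The argument gives a lower bound for the index and applies to singular self-shrinkers; see Theorem \ref{IndexThm}.

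\begin{rem}
The question behind this paper is whether the inequality $\lambda[\Sigma]\geq\lambda[\mathbb S^n]$ of \cite{BW,Zhu} holds for closed submanifolds of every codimension. We do not settle it, and our results are only a partial step. They rule out stable competitors whose mean curvature is large or nearly constant in length, but not the remaining ones.
\end{rem}

Finally, we allow $\hH$ to vanish. Every closed self-shrinker satisfies $\int_\Sigma|\hH|^2\Phi\leq\frac n2\FF[\Sigma]$, with equality exactly for the minimal submanifolds of the sphere of radius $\sqrt{2n}$. A non-round stable one stays away from equality, uniformly in the dimension and codimension.

\begin{thm}\label{IntegralThm}
For each $\Lambda\geq1$ there is an $\epsilon>0$, independent of $n$ and $N$, with the following property. If $\Sigma^n\subset\Real^N$ is a closed $\FF$-stable self-shrinker with $\lambda[\Sigma]\leq\Lambda$ and
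\begin{equation}\label{IntegralCond}
\int_\Sigma|\hH|^2\Phi\,d\mathcal H^n\geq(1-\epsilon)\frac n2\FF[\Sigma],
\end{equation}
then $\Sigma=\mathbb S^n$.
\end{thm}

\section{Notation}

We use the language of \cite{Simon}. Let $\mu$ be an integer $n$-rectifiable Radon measure on $\Real^N$. Write $\reg(\mu)$ for the set of points of $\spt(\mu)$ near which $\spt(\mu)$ is a smooth $n$-dimensional submanifold, and put $\sing(\mu)=\spt(\mu)\setminus\reg(\mu)$. Set
\begin{equation}
d\gamma=\Phi\,d\mu\quad\mbox{and}\quad\FF[\mu]=\gamma(\Real^N).
\end{equation}
The entropy of $\mu$ is defined as for submanifolds. If it is finite, then there is a $C$ so that
\begin{equation}\label{AreaRatioEqn}
\mu(B_r(\yY))\leq Cr^n\quad\mbox{for all $\yY\in\Real^N$ and $r>0$}.
\end{equation}

\begin{defn}
Let $\SM_n$ be the set of non-zero integer $n$-rectifiable Radon measures on $\Real^N$ that are stationary for $\FF$, have finite entropy and satisfy $\mathcal H^{n-2}(\sing(\mu))=0$. The \emph{codimension} of $\mu\in\SM_n$ is
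\begin{equation}
c(\mu)=\dim\spn(\spt(\mu))-n.
\end{equation}
\end{defn}

By the constancy theorem, the multiplicity of $\mu\in\SM_n$ is locally constant on $\reg(\mu)$. Thus \eqref{ShrinkerEqn} holds there, and in particular
\begin{equation}\label{HBoundEqn}
|\hH|^2\leq\frac{|\xX|^2}{4}.
\end{equation}
A self-shrinker $\Sigma$ has Euclidean volume growth by \cite{DX}, and $\lambda[\Sigma]=\FF[\Sigma]$ by \cite[Lemma 7.10]{CM}, whose proof does not depend on the codimension. Hence $\mu_\Sigma=\mathcal H^n\lfloor\Sigma$ belongs to $\SM_n$.

We write $D$ for the derivative in $\Real^N$, $\nabla$ for the gradient on $\reg(\mu)$ and $A$ for the second fundamental form. Tangential and normal parts of vectors are marked by $\top$ and $\perp$. For normal fields, $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ are the inner product and norm of $L^2(\gamma)$. The space of \emph{translations} is
\begin{equation}
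\mathcal T=\{\yY^\perp:\yY\in\Real^N\}.
\end{equation}
The orthogonal projections in $L^2(\gamma)$ onto $\mathcal T$ and onto $\Real\hH$ are denoted by $\Pi_{\mathcal T}$ and $\Pi_{\hH}$.

\section{Variations of the Gaussian Area}\label{VariationSec}

This section records the standard first and second variation formulas and draws two consequences from them.

\subsection{First variation}
Let $\mu\in\SM_n$. Stationarity means that
\begin{equation}\label{FirstVarEqn}
\int\Big(\tr_{T_\xX\mu}DX-\frac12\xX\cdot X\Big)\,d\gamma=0
\end{equation}
for all compactly supported $C^1$ vector fields $X$. By \eqref{AreaRatioEqn}, it also holds for polynomial vector fields. For a polynomial $f$, put
\begin{equation}
\LL f=\tr_{T_\xX\mu}D^2f-\frac12\xX\cdot Df.
\end{equation}
On $\reg(\mu)$ this equals $\Delta f-\frac12\xX^\top\cdot\nabla f$, and so it depends only on the restriction of $f$. Taking $X=g\,Df$ in \eqref{FirstVarEqn} gives, for polynomials $f$ and $g$,
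\begin{equation}\label{PartsEqn}
\int g\,\LL f\,d\gamma=-\int\nabla f\cdot\nabla g\,d\gamma=\int f\,\LL g\,d\gamma.
\end{equation}
Set $q=|\xX|^2-2n$. If $u$ is a linear function, then
\begin{equation}\label{EigenEqn}
\LL q=-q,\qquad\LL u=-\frac u2,\qquad\LL u^2=2|\nabla u|^2-u^2.
\end{equation}

\begin{lem}\label{MomentLem}
If $\mu\in\SM_n$ and $u$ is a linear function, then
\begin{equation}
\int u\,d\gamma=0,\qquad\int|\nabla u|^2\,d\gamma=\frac12\int u^2\,d\gamma,\qquad\int q\,|\nabla u|^2\,d\gamma=0.
\end{equation}
\end{lem}

\begin{proof}
The first two identities follow by integrating $\LL u$ and $\LL u^2$. For the third, \eqref{PartsEqn} and \eqref{EigenEqn} give
\[
\int q\,(2|\nabla u|^2-u^2)\,d\gamma=\int u^2\LL q\,d\gamma=-\int q\,u^2\,d\gamma.\qedhere
\]
\end{proof}

\subsection{Second variation}
The stability operator acts on normal fields along $\reg(\mu)$ by
\begin{equation}
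LV=\Delta^\perp V-\frac12\nabla^\perp_{\xX^\top}V+\sum_{i,j}(A_{ij}\cdot V)A_{ij}+\frac12V.
\end{equation}
We need two facts from \cite{ALW,AS,LL}. The first is that
\begin{equation}\label{LHEqn}
L\hH=\hH.
\end{equation}
For the second, consider the area weighted by $(4\pi t)^{-n/2}e^{-|\xX-\xX_0|^2/4t}$. Vary the self-shrinker with compactly supported normal velocity $V$, and vary $(\xX_0,t)$ from $(\mathbf 0,1)$ with velocity $(\yY,h)$. The second derivative of the weighted area is
\begin{equation}\label{SecondVarEqn}
-\langle V,LV\rangle-2h\langle V,\hH\rangle-h^2\norm{\hH}^2+\langle V,\yY^\perp\rangle-\frac12\Vert\yY^\perp\Vert^2.
\end{equation}
The maximum of \eqref{SecondVarEqn} over $(\yY,h)$ is
\begin{equation}\label{QEqn}
\mathcal Q[V]=-\langle V,LV\rangle+\norm{\Pi_\hH V}^2+\frac12\norm{\Pi_{\mathcal T}V}^2.
\end{equation}

\begin{defn}
The \emph{index} of $\mu\in\SM_n$, written $\ind(\mu)$, is the supremum of the dimensions of the spaces of smooth normal fields, compactly supported in $\reg(\mu)$, on which $\mathcal Q$ is negative definite. We call $\mu$ \emph{$\FF$-stable} if $\ind(\mu)=0$.
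\end{defn}

For $\mu=\mu_\Sigma$, this is the notion of stability used in the introduction.

\begin{rem}\label{SpanRem}
Let $E=\spn(\spt(\mu))$. A translation perpendicular to $E$ is pointwise orthogonal to every $E$-valued field. Hence, for $E$-valued $V$, the value of $\mathcal Q[V]$ is the same whether it is computed in $E$ or in $\Real^N$. To bound the index from below, we may therefore assume that $E=\Real^N$.
\end{rem}

Our test fields are not compactly supported. The next lemma, proved in Appendix \ref{CutoffApp}, shows that they may still be used.

\begin{lem}\label{CutoffLem}
Let $\mu\in\SM_n$. For an affine function $v$, set
\begin{equation}\label{AffineQEqn}
\mathcal Q_0[v]=\int\big(|\nabla v|^2-v^2\big)|\hH|^2\,d\gamma+\norm{\Pi_\hH(v\hH)}^2+\frac12\norm{\Pi_{\mathcal T}(v\hH)}^2.
\end{equation}
If $\mathcal Q_0$ is negative definite on a $k$-dimensional space of affine functions, then $\ind(\mu)\geq k$.
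\end{lem}

\section{Variations Along the Mean Curvature Vector}\label{CountSec}

\subsection{Translations and a single normal direction}
We begin with the counting argument. It says that a space of fields that all point along one normal direction, and whose dimension is at least that of $\mathcal T$, contains many fields far from $\mathcal T$. Summing over the translations along an orthonormal basis is a classical device, going back to Simons \cite{Simons}.

\begin{lem}\label{CountLem}
Let $\mu\in\SM_n$, and let $\nN$ be a measurable unit normal field. Let $\mathcal U$ be an $N$-dimensional space of normal fields in $L^2(\gamma)$, each of which is pointwise a multiple of $\nN$. For every $\sigma>0$, there is a subspace $\mathcal U'\subset\mathcal U$ so that
\begin{equation}
\dim\mathcal U'>N-n-\frac1\sigma\quad\mbox{and}\quad\norm{\Pi_{\mathcal T}V}^2\leq\sigma\norm V^2\mbox{ for all $V\in\mathcal U'$}.
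\end{equation}
\end{lem}

\begin{proof}
Let $d=\dim\mathcal T\leq N$. Consider the non-negative quadratic form
\[
G[Y]=\int(Y\cdot\nN)^2\,d\gamma
\]
on $\mathcal T$. Choose an orthonormal basis $Y_1,\ldots,Y_d$ of $\mathcal T$ that diagonalizes $G$, and put $\sigma_i=G[Y_i]$. Given an orthonormal basis $\eE_1,\ldots,\eE_N$ of $\Real^N$, define
\[
w_i=\frac1{\FF[\mu]}\sum_{\alpha=1}^N\langle\eE_\alpha^\perp,Y_i\rangle^2=\frac1{\FF[\mu]}\left|\int Y_i\,d\gamma\right|^2.
\]
The Cauchy-Schwarz inequality gives $0\leq w_i\leq1$.

At almost every point, $\sum_\alpha|\eE_\alpha^\perp|^2=N-n$ and $\sum_\alpha(\eE_\alpha\cdot\nN)^2=1$. Each $\eE_\alpha^\perp$ lies in $\mathcal T$, so we may expand it in the $Y_i$ and integrate these identities. This gives
\begin{equation}\label{TraceEqn}
\sum_{i=1}^dw_i=N-n\quad\mbox{and}\quad\sum_{i=1}^d\sigma_iw_i=1.
\end{equation}
By the second equation, the sum of the $w_i$ with $\sigma_i>\sigma$ is strictly less than $1/\sigma$. Let $k$ be the number of indices with $\sigma_i\leq\sigma$. As $w_i\leq1$, the first equation gives
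\[
k\geq\sum_{\sigma_i\leq\sigma}w_i>N-n-\frac1\sigma.
\]

Now let $\mathcal U'$ consist of the $V\in\mathcal U$ that are orthogonal to every $Y_i$ with $\sigma_i>\sigma$. These are $d-k$ linear conditions, so
\[
\dim\mathcal U'\geq N-(d-k)\geq k.
\]
Take $V\in\mathcal U'$ and put $Y=\Pi_{\mathcal T}V$. Then $Y$ is a combination of the $Y_i$ with $\sigma_i\leq\sigma$, and so $G[Y]\leq\sigma\norm Y^2$. Since $V$ points along $\nN$,
\[
\norm Y^2=\langle V,Y\rangle=\int(V\cdot\nN)(Y\cdot\nN)\,d\gamma\leq\norm V\sqrt{G[Y]}\leq\sqrt\sigma\norm V\norm Y.
\]
Hence $\norm Y^2\leq\sigma\norm V^2$.
\end{proof}

\subsection{A criterion for instability}
Lemma \ref{CountLem} reduces the problem to an inequality for scalar functions.

\begin{prop}\label{CriterionProp}
Let $\mu\in\SM_n$ and $0<m<1$. Suppose that
\begin{equation}\label{RayleighEqn}
\int|\nabla v|^2|\hH|^2\,d\gamma<m\int v^2|\hH|^2\,d\gamma
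\end{equation}
whenever $v=u+\kappa$, where $\kappa\in\Real$ and $u$ is a linear function that does not vanish identically on $\spt(\mu)$. Then
\begin{equation}
\ind(\mu)>c(\mu)-\frac{1}{2(1-m)}.
\end{equation}
\end{prop}

\begin{proof}
By Remark \ref{SpanRem}, we may assume that $\spt(\mu)$ spans $\Real^N$. The strict inequality \eqref{RayleighEqn} forces $\hH\not\equiv0$, so $c(\mu)=N-n\geq1$. Choose a measurable unit normal field $\nN$ with $\hH=|\hH|\nN$.

For each linear function $u$ there is exactly one $\kappa$ for which $(u+\kappa)\hH$ is orthogonal to $\hH$. The resulting affine functions $v=u+\kappa$ form an $N$-dimensional space. By \eqref{RayleighEqn}, the map $v\mapsto v\hH$ is injective on this space. Let $\mathcal U$ be its image, and let $\mathcal U'$ be given by Lemma \ref{CountLem} with $\sigma=2(1-m)$.

If $V=v\hH\in\mathcal U'$ is non-zero, then $\Pi_\hH V=0$. So \eqref{AffineQEqn} and \eqref{RayleighEqn} give
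\[
\mathcal Q_0[v]<(m-1)\norm V^2+\frac\sigma2\norm V^2=0.
\]
By Lemma \ref{CutoffLem}, $\ind(\mu)\geq\dim\mathcal U'>c(\mu)-1/\sigma$.
\end{proof}

The following condition implies \eqref{RayleighEqn}. It contains both hypotheses of Theorem \ref{MainThm}.

\begin{lem}\label{RayleighLem}
Let $\mu\in\SM_n$ and $\frac12<m<1$. Suppose there are constants $a>0$ and $\beta\in\Real$ so that
\begin{equation}\label{GeneralCond}
a\leq|\hH|^2\leq2ma+\beta q\quad\mbox{on $\reg(\mu)$}.
\end{equation}
Then the hypothesis of Proposition \ref{CriterionProp} holds.
\end{lem}

\begin{proof}
Let $v=u+\kappa$ be as in Proposition \ref{CriterionProp}. By \eqref{GeneralCond} and the three identities of Lemma \ref{MomentLem},
\begin{equation}\label{ChainEqn}
\begin{split}
\int|\nabla v|^2|\hH|^2\,d\gamma&\leq\int|\nabla u|^2(2ma+\beta q)\,d\gamma=ma\int u^2\,d\gamma\\
&\leq ma\int v^2\,d\gamma\leq m\int v^2|\hH|^2\,d\gamma.
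\end{split}
\end{equation}

It remains to exclude equality. As $\int|\nabla u|^2\,d\gamma=\frac12\int u^2\,d\gamma>0$, there is a non-empty open set $O\subset\reg(\mu)$ on which neither $\nabla v$ nor $v$ vanishes. Equality throughout \eqref{ChainEqn} would give
\[
a=|\hH|^2=2ma+\beta q\quad\mbox{on $O$}.
\]
Since $2m>1$, this forces $\beta\neq0$ and makes $q$ a non-zero constant on $O$. That contradicts $\LL q=-q$.
\end{proof}

\section{Classification of Stable Self-shrinkers}\label{FinalSec}

We first state the index estimate for singular self-shrinkers.

\begin{thm}\label{IndexThm}
Let $\mu\in\SM_n$ and $\frac12<m<1$. Suppose that, on $\reg(\mu)$, either
\begin{equation}\label{TwoCondEqn}
|\hH|^2\geq\frac n{4m}\qquad\mbox{or}\qquad0<\sup|\hH|^2\leq2m\inf|\hH|^2.
\end{equation}
Then
\begin{equation}
\ind(\mu)>c(\mu)-\frac1{2(1-m)}.
\end{equation}
In particular, if \eqref{TwoCondEqn} holds with $m=\frac34$, then $\ind(\mu)\geq c(\mu)-1$.
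\end{thm}

\begin{proof}
In the first case, take $a=\frac n{4m}$ and $\beta=\frac14$. Then $2ma+\beta q=|\xX|^2/4$, so \eqref{GeneralCond} follows from \eqref{HBoundEqn}. In the second case, take $a=\inf|\hH|^2$ and $\beta=0$. Now apply Lemma \ref{RayleighLem} and Proposition \ref{CriterionProp}. When $m=\frac34$ the conclusion reads $\ind(\mu)>c(\mu)-2$, which gives the last claim.
\end{proof}

For stable self-shrinkers, this yields a bound on the codimension that involves neither $n$ nor the entropy.

\begin{cor}\label{CodimCor}
Let $\mu\in\SM_n$ be $\FF$-stable, and let $0<\delta<1$. If $|\hH|^2\geq(1+\delta)\frac n4$ on $\reg(\mu)$, then
\begin{equation}
c(\mu)<\frac{1+\delta}{2\delta}.
\end{equation}
In particular, if $|\hH|^2\geq\frac n3$, then $\mu$ is supported in an $(n+1)$-dimensional linear subspace.
\end{cor}

\begin{proof}
Apply Theorem \ref{IndexThm} with $m=(1+\delta)^{-1}$.
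\end{proof}

To finish in the smooth case, we use the classification of Colding-Minicozzi \cite[Theorem 0.16]{CM}. It states that a smooth, complete, embedded self-shrinking hypersurface without boundary that has polynomial volume growth and is $\FF$-stable is either the round sphere or a hyperplane.

\begin{proof}[Proof of Theorem \ref{MainThm}]
The two hypotheses are \eqref{TwoCondEqn} with $m=\frac34$. As $\ind(\mu_\Sigma)=0$, Theorem \ref{IndexThm} gives $c(\mu_\Sigma)\leq1$. As $\hH\neq0$, the span $E$ of $\Sigma$ has dimension exactly $n+1$, and $\Sigma$ is not a hyperplane of $E$. By Remark \ref{SpanRem}, $\Sigma$ is $\FF$-stable in $E$. Hence $\Sigma=\mathbb S^n$.
\end{proof}

For Theorem \ref{IntegralThm}, we must show that an affine function cannot concentrate on the set where $\hH$ is small. This follows from Brendle's logarithmic Sobolev inequality \cite{Brendle}. On a closed self-shrinker of any codimension, it states that
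\begin{equation}\label{LogSobEqn}
\int\varphi\log\varphi\,d\gamma\leq\int\frac{|\nabla\varphi|^2}{\varphi}\,d\gamma+\Big(\int\varphi\,d\gamma\Big)\log\Big(\int\varphi\,d\gamma\Big)
\end{equation}
for every smooth positive function $\varphi$.

\begin{lem}\label{ExpLem}
Let $\Sigma$ be a closed self-shrinker. Suppose that, for some $\theta>0$,
\begin{equation}\label{ExpCond}
\int e^{\theta(\frac n3-|\hH|^2)}\,d\gamma<e^{-2}.
\end{equation}
Then $\ind(\mu_\Sigma)\geq c(\mu_\Sigma)-1$.
\end{lem}

\begin{proof}
Let $v=u+\kappa$ be as in Proposition \ref{CriterionProp}, scaled so that $\int v^2\,d\gamma=1$. By Lemma \ref{MomentLem}, $\int|\nabla v|^2\,d\gamma\leq\frac12$. Apply \eqref{LogSobEqn} to $v^2+s$ and let $s\to0^+$ to obtain
\[
\int v^2\log v^2\,d\gamma\leq4\int|\nabla v|^2\,d\gamma\leq2.
\]
Put $g=\theta(\frac n3-|\hH|^2)$. Jensen's inequality for the probability measure $v^2d\gamma$ gives
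\[
\int g\,v^2\,d\gamma\leq\int v^2\log v^2\,d\gamma+\log\int e^g\,d\gamma<0.
\]
That is, $\int v^2|\hH|^2\,d\gamma>\frac n3$. On the other hand, \eqref{HBoundEqn} and Lemma \ref{MomentLem} give
\[
\int|\nabla v|^2|\hH|^2\,d\gamma\leq\frac14\int(2n+q)|\nabla u|^2\,d\gamma\leq\frac n4.
\]
Thus \eqref{RayleighEqn} holds with $m=\frac34$, and Proposition \ref{CriterionProp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntegralThm}]
Put $K=2e^2\Lambda$ and fix $0<\epsilon<K^{-5}/300$. Let $\tau=|\xX^\top|^2$, so that
\begin{equation}\label{TauEqn}
4|\hH|^2=2n+q-\tau.
\end{equation}
By \eqref{PartsEqn} and \eqref{EigenEqn}, $\int q\,d\gamma=0$ and $\int q^2\,d\gamma=\int|\nabla q|^2\,d\gamma=4\int\tau\,d\gamma$. Since $\FF[\Sigma]\leq\Lambda$, it follows from \eqref{IntegralCond} and \eqref{TauEqn} that
\[
\int\tau\,d\gamma\leq2n\epsilon\Lambda\quad\mbox{and}\quad\int q^2\,d\gamma\leq8n\epsilon\Lambda.
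\]

Let $Z=\{|\hH|^2<\frac{5n}{12}\}$. By \eqref{TauEqn}, at each point of $Z$ either $\tau>\frac n6$ or $|q|>\frac n6$. Chebyshev's inequality gives
\[
\gamma(Z)\leq12\epsilon\Lambda+\frac{288}{n}\epsilon\Lambda\leq300\epsilon\Lambda.
\]
Take $\theta=\frac{12}n\log K$. The integrand of \eqref{ExpCond} is at most $K^{-1}$ outside $Z$, and at most $K^4$ on $Z$. Therefore
\[
\int e^{\theta(\frac n3-|\hH|^2)}\,d\gamma\leq\frac\Lambda K+300\epsilon\Lambda K^4<\frac{2\Lambda}K=e^{-2}.
\]
Lemma \ref{ExpLem} and stability give $c(\mu_\Sigma)\leq1$. As $\Sigma$ is closed, we conclude as in the proof of Theorem \ref{MainThm} that $\Sigma=\mathbb S^n$.
\end{proof}

We end with the consequence for entropy. A closed self-shrinker that is not $\FF$-stable has arbitrarily small smooth perturbations of strictly smaller entropy. This is \cite[Theorem 0.15]{CM} for hypersurfaces and \cite[Proposition 8.1]{ALW} in general. Together with Theorems \ref{MainThm} and \ref{IntegralThm}, it gives the following.

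\begin{cor}\label{EntropyCor}
Let $\Sigma^n\subset\Real^N$ be a closed self-shrinker other than $\mathbb S^n$. Suppose that $\Sigma$ satisfies condition \eqref{LargeCond} or \eqref{PinchCond} of Theorem \ref{MainThm}, or that it satisfies \eqref{IntegralCond} with the $\epsilon$ given by $\Lambda=\lambda[\Sigma]$. Then there are closed submanifolds arbitrarily close to $\Sigma$ in $C^\infty$ whose entropy is strictly less than $\lambda[\Sigma]$.
\end{cor}

\appendix
\section{Proof of Lemma \ref{CutoffLem}}\label{CutoffApp}

Let $f\in C_c^\infty(\reg(\mu))$. By \eqref{LHEqn} and an integration by parts,
\begin{equation}\label{GroundStateEqn}
-\langle f\hH,L(f\hH)\rangle=\int\big(|\nabla f|^2-f^2\big)|\hH|^2\,d\gamma.
\end{equation}

We claim that there are $\eta_j\in C_c^\infty(\reg(\mu))$ with
\begin{equation}\label{CutoffEqn}
\lim_{j\to\infty}\int\big((1-\eta_j)^2+|\nabla\eta_j|^2\big)(1+|\xX|)^4\,d\gamma=0.
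\end{equation}
Fix $R\geq1$ and $\delta>0$. Let $\chi$ be a $1$-Lipschitz function with values in $[0,1]$ that equals $1$ on $B_R(\mathbf 0)$ and $0$ outside $B_{R+1}(\mathbf 0)$. The set $\sing(\mu)\cap\bar B_{R+1}(\mathbf 0)$ is compact and has zero $\mathcal H^{n-2}$ measure. So it is covered by finitely many open balls $B_{r_i}(\yY_i)$ with $r_i<1$ and $\sum_ir_i^{n-2}<\delta$.

Let $\zeta_i$ be an $r_i^{-1}$-Lipschitz function with values in $[0,1]$ that equals $0$ on $B_{r_i}(\yY_i)$ and $1$ outside $B_{2r_i}(\yY_i)$. Put $\zeta=\min_i\zeta_i$, or $\zeta=1$ if there are no balls. By \eqref{AreaRatioEqn},
\[
\int\big((1-\zeta)^2+|\nabla\zeta|^2\big)\,d\mu\leq C\sum_i\big(r_i^n+r_i^{n-2}\big)\leq2C\delta.
\]
The restriction of $\eta=\chi\zeta$ to $\spt(\mu)$ has compact support in $\reg(\mu)$. As $(1+|\xX|)^4\Phi$ is bounded, the integral in \eqref{CutoffEqn}, evaluated for $\eta$, is at most
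\[
C'\delta+C'\int_{|\xX|\geq R}(1+|\xX|)^4\,d\gamma,
\]
with $C'$ independent of $R$ and $\delta$. This tends to $0$ as $R\to\infty$ and $\delta\to0$. Smoothing $\eta$ on $\reg(\mu)$ proves the claim.

Now let $v$ be affine. By \eqref{HBoundEqn} and \eqref{CutoffEqn}, $\eta_jv\hH\to v\hH$ in $L^2(\gamma)$, and
\[
\int|\nabla(\eta_jv)|^2|\hH|^2\,d\gamma\to\int|\nabla v|^2|\hH|^2\,d\gamma.
\]
Hence \eqref{QEqn} and \eqref{GroundStateEqn} give $\mathcal Q[\eta_jv\hH]\to\mathcal Q_0[v]$. On a finite-dimensional space, pointwise convergence of quadratic forms is uniform on the unit sphere. So, for large $j$, the form $v\mapsto\mathcal Q[\eta_jv\hH]$ is negative definite on the given $k$-dimensional space. In particular, $v\mapsto\eta_jv\hH$ is injective there, and $\ind(\mu)\geq k$. \qed

\end{document}
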